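\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\holim}{holim}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Os}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title[Mirror symmetry for open Riemann surfaces by counting chords]{Homological mirror symmetry for open Riemann surfaces by counting chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lee's theorem that the wrapped Fukaya category of a curve in $(\bC^*)^2$ near the tropical limit is equivalent to the category of matrix factorizations of its toric Landau-Ginzburg mirror. We cut the arcs of an arbitrary ideal triangulation along the pair-of-pants decomposition and glue the matrix factorizations mirror to the pieces. The \v{C}ech complex that computes morphisms between the resulting objects has a basis of boundary chords, in which its differential is triangular. All compatibilities are checked in homotopy categories, and the equivalence holds without idempotent completion.
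\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich's homological mirror symmetry conjecture \cite{Ko} compares the Fukaya category of a symplectic manifold with a category of sheaves on a mirror space. For an open manifold one uses the wrapped Fukaya category \cite{AS}. The mirror is then often a Landau-Ginzburg model $(Y,W)$, whose category of matrix factorizations is equivalent to the category of singularities of $W^{-1}(0)$ \cite{Or}. A basic example is a punctured Riemann surface $H\subset(\bC^*)^2$ near the tropical limit. Its mirror is a toric Calabi-Yau threefold with a monomial superpotential \cite{AAK}, and the conjecture reads
\begin{equation}\label{eq:hms}
D\cW(H)\simeq MF(Y,W)\simeq D^b_{sg}(W^{-1}(0)).
\end{equation}
This was proved for punctured spheres in \cite{AAEKO} and in general by Lee \cite{Lee}. We give a simpler proof; see Theorem \ref{thm:main}.

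Both sides of \eqref{eq:hms} are assembled from simple pieces, but the pieces do not correspond. The category $MF(Y,W)$ is a limit over the affine charts of $Y$, and these are mirror to the pairs of pants in $H$. The category $\cW(H)$ is a colimit over the faces of an ideal triangulation \cite{DK,HKK}, and a face may run through many pairs of pants. Lee, following a picture proposed by Seidel \cite{Se}, first shows that $\cW(H)$ is also a limit over the pairs of pants. She constructs Hamiltonians that confine holomorphic discs, and then compares restriction functors on the two sides using Hochschild cohomology. Pascaleff and Sibilla \cite{PS}, whose work is the closest to ours, start from the colimit. They prove a gluing theorem for closed covers of ribbon graphs and then attach one pair of pants at a time, changing the skeleton at each step.

Our observation is that the colimit need not be converted into a limit. One can write down a functor from the colimit to the limit directly. Both diagrams are graphs, so no higher homotopies have to be chosen. In Section \ref{sec:A} we recall that a functor out of $\cW(H)$ is given by an object for each arc and an exact triangle for each face. In Section \ref{sec:B} we obtain these by cutting along the circles of the pair-of-pants decomposition and gluing the mirrors of the pieces. Full faithfulness comes from one remark: a nonconstant path in such a circle follows the boundary orientation of exactly one of the two adjacent pairs of pants. These paths therefore cancel in the \v{C}ech complex, and only the chords at the punctures survive (Lemma \ref{lem:cech}). Essential surjectivity follows from flips of triangulations. Appendix \ref{app} serves only to remove an idempotent completion from the statement.

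We rely on two general results, the description of the wrapped Fukaya category of a surface by arcs and Zariski descent for matrix factorizations. Each concerns only one side of \eqref{eq:hms}, and both also underlie \cite{PS}. We quote no case of mirror symmetry and no pair-of-pants gluing theorem for Fukaya categories.

Several ingredients are due to others. Matching pairs of pants with a \v{C}ech cover is the idea of \cite{Lee,PS}. Describing functors by systems of exact triangles is the idea of Dyckerhoff and Kapranov \cite{DK}. The matrix factorizations for one pair of pants, and the use of $K_{-1}$ in the appendix, come from \cite{AAEKO}. Bocklandt \cite{Bo} also matches arcs with matrix factorizations, over the Jacobi algebra of a dimer model, and identifies the higher products by a classification of $A_\infty$-structures. Cho, Hong and Lau \cite{CHL} glue local mirror functors defined by Floer theory. Gammage and Shende \cite{GS} treat hypersurfaces of any dimension, for star-shaped triangulations, using microlocal sheaves. For recent work on descent see \cite{AGV}, and also \cite{Pa}, which we have not been able to consult.

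\section{Review of the hypersurface and its mirror}\label{sec:review}

The setting is that of \cite[Section 2]{Lee}. Let $A\subset\bZ^2$ be the set of lattice points of a convex lattice polygon. Let $\rho:A\to\mathbb R$ be a convex function inducing a subdivision $\cP$ of the polygon into triangles of area $1/2$. For $\kappa_\alpha\in\bC^*$ and $\tau\gg1$, put
\[
H=\Big\{\sum_{\alpha\in A}\kappa_\alpha\tau^{-\rho(\alpha)}z^\alpha=0\Big\}\subset(\bC^*)^2 .
\]
The tropical curve $\Pi$ is the graph dual to $\cP$. We label its vertices $v=\alpha\beta\gamma$ by the triangles of $\cP$ and its edges $e=\alpha\beta$ by the segments of $\cP$. Unbounded edges correspond to segments on the boundary of the polygon.

By \cite{Mi}, $H$ is diffeomorphic to the interior of a compact oriented surface $\Sigma$ that is a union of pairs of pants $P_v$, one for each vertex. The boundary circles $c_e$ of $P_v$ are indexed by the three edges at $v$. If $e$ is bounded, with vertices $v$ and $w$, then $P_v$ and $P_w$ are glued along $c_e$, and we call $c_e$ a \emph{cuff}. If $e$ is unbounded, $c_e$ is a component of $\partial\Sigma$.

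The mirror $Y$ is the smooth toric threefold whose fan is the cone over $\cP\times\{1\}$, and $W$ is the monomial of weight $(0,0,1)$. The fiber $D=W^{-1}(0)$ is the reduced union of the toric divisors $D_\alpha$, $\alpha\in A$. A vertex $v=\alpha\beta\gamma$ gives a chart
\[
U_v=\Spec\bC[x_\alpha,x_\beta,x_\gamma],\qquad D_\alpha\cap U_v=\{x_\alpha=0\},\qquad W=x_\alpha x_\beta x_\gamma .
\]
For $e=\alpha\beta$, put $U_e=\{x_\gamma\neq0\}\subset U_v$. If $e$ has a second vertex $w=\alpha\beta\eta$, then $U_e=U_v\cap U_w$, and $x_\eta=x_\gamma^{-1}$ there.

All dg and $A_\infty$-categories are $\bC$-linear and $\bZ/2$-graded, and $\Hom$ denotes the graded space of morphisms in the cohomology category. By Orlov's theorem \cite{Or}, the homotopy category of the dg category $MF(Y,W)$ is $D^b_{sg}(D)$, so we regard coherent sheaves on $D$ as objects of $MF(Y,W)$. We write $f\doteq g$ if $f$ is a nonzero constant multiple of $g$. A triple of homogeneous morphisms $X_1\to X_2\to X_3\to X_1$ is \emph{exact} if it becomes a distinguished triangle after shifting the objects and multiplying the morphisms by nonzero constants. Signs will therefore play no role.

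\section{The wrapped Fukaya category of $H$}\label{sec:A}

\subsection{Arcs and chords}
Let $S$ be either $\Sigma$ or one of the $P_v$. An \emph{arc} is an oriented, properly embedded interval in $S$ that is not isotopic into $\partial S$. Isotopies may slide the ends. A \emph{triangulation} is a maximal family of disjoint arcs, no two of which are isotopic up to orientation. It cuts $S$ into hexagons, each having three sides on arcs and three on $\partial S$.

A \emph{chord} from an arc $a$ to an arc $b$ is a nonconstant path in $\partial S$, up to reparametrization, that follows the boundary orientation from an end of $a$ to an end of $b$. It is even if these ends are both initial or both terminal, and odd otherwise. The three sides of a hexagon that lie on $\partial S$ are chords, called its \emph{angles}. Every chord between arcs of a triangulation is a concatenation of angles. We write concatenations from right to left.

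Since $\chi(S)<0$, no nontrivial deck transformation of the universal cover preserves a pair of distinct boundary lines. This has two consequences.
\begin{itemize}
\item[(T1)] The paths traced by the ends during an isotopy between two given arcs are unique up to homotopy, and no arc is isotopic to its reverse.
\item[(T2)] Two different lifts of arcs of a triangulation never join the same pair of boundary lines.
\end{itemize}

\subsection{Functors out of the wrapped Fukaya category}
Let $\cW(S)$ be the pretriangulated envelope of the wrapped Fukaya category of the interior of $S$. Thus $\cW(H)=\cW(\Sigma)$, and $D\cW(H)$ is its homotopy category. We use the model of \cite[Section 3]{HKK}. It agrees with the Floer-theoretic category by Abouzaid's appendix to \cite{Bo} and generation by cocores \cite{GPS}. The model has the following properties.
\begin{itemize}
\item[(W1)] Arcs are objects, and reversing an arc shifts it. The arcs of any triangulation generate $\cW(S)$.
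\item[(W2)] If $a,b$ belong to a triangulation, $\Hom(a,b)$ has a basis consisting of the chords from $a$ to $b$, together with the identity if $a=b$. The product of two chords is their concatenation up to sign, or zero if they cannot be concatenated.
\item[(W3)] The angles of a hexagon form an exact triple. The category $\cC_3$ formed by three sides and three angles is Morita equivalent to the category freely generated by one closed morphism, namely any one of the angles.
\item[(W4)] \cite[Theorem 3.1]{HKK} Up to Morita equivalence, $\cW(S)$ is the homotopy colimit of the following diagram. There is one copy of $\cC_3$ for each hexagon of a triangulation. There is one copy of $\bC$ for each arc, and it maps to the two sides of hexagons that lie on this arc.
\end{itemize}
In \cite{HKK} the categories are $\bZ$-graded by a line field. We take an orientable line field and reduce degrees modulo $2$. A functor from the reduction is the same as a functor from the $\bZ$-graded category to a $2$-periodic one, so (W4) is unaffected. See also \cite{DK}, and \cite{GPS} for a Floer-theoretic proof of (W4).

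\begin{lemma}\label{lem:functor}
Let $\Delta$ be a triangulation of $S$ and $\cC$ a split-closed pretriangulated dg category. Suppose given an object $X_a$ of $\cC$ for each $a\in\Delta$, and for each angle $\theta$ from $a$ to $b$ a morphism $F_\theta\in\Hom(X_a,X_b)$ of the same parity. Assume that:
\begin{enumerate}
\item the three angles of each hexagon give an exact triple;
\item the products of the $F_\theta$ along the chords from $a$ to $b$, together with the identity if $a=b$, form a basis of $\Hom(X_a,X_b)$.
\end{enumerate}
Then there is a fully faithful $A_\infty$-functor $\Phi:\cW(S)\to\cC$ with $\Phi(a)\cong X_a$ and $\Phi(\theta)\doteq F_\theta$. Its essential image is the triangulated subcategory generated by the $X_a$.
\end{lemma}

\begin{proof}
Consider a hexagon with angles $\theta_1,\theta_2,\theta_3$. By (W3), a cocycle representing $F_{\theta_1}$ defines a functor $\cC_3\to\cC$ that sends the third side to a cone of $F_{\theta_1}$. By (1), we can identify this cone with the given third object so that $\theta_2,\theta_3$ go to nonzero multiples of $F_{\theta_2},F_{\theta_3}$. The two functors attached to the two sides of an arc $a$ now agree on $a$ up to a chosen isomorphism. The diagram in (W4) has no composable arrows, so these data define a functor $\Phi$ from its homotopy colimit. By (W2) and (2), $\Phi$ is fully faithful on $\Delta$. The rest follows from (W1).
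\end{proof}

\subsection{Arcs and the pair-of-pants decomposition}\label{sec:taut}
Let $v=\alpha\beta\gamma$, with the labels in counterclockwise order. Up to isotopy and orientation, $P_v$ contains six arcs. The \emph{seam} $s_\alpha$ runs from $c_{\alpha\beta}$ to $c_{\alpha\gamma}$, and $s_\beta,s_\gamma$ are defined by cyclic permutation. The \emph{loop} $l_e$ has both ends on $c_e$ and separates the other two circles. There are four triangulations: the three seams, or a loop $l_e$ with the two seams that meet $c_e$. We fix representatives of the six arcs for which each of these four triples is disjoint. We call them and their reverses \emph{standard}.

With these orientations, every chord between different seams is odd. Moreover, for a cuff $c_{\alpha\beta}$, the seam $s_\alpha$ on one side ends on the cuff and the seam $s_\alpha$ on the other side starts on it.

Two disjoint arcs $s,s'$ in $P_v$ that are isotopic up to orientation bound a rectangle. Direct its two sides on $\partial P_v$ from $s$ to $s'$. Exactly one of them is a chord. We call this chord $\theta$ \emph{thin} and denote the other side by $\theta^+$. Thus $\theta^+$ runs against the orientation of $\partial P_v$.

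An arc in $\Sigma$ is \emph{taut} if it is transverse to the cuffs and every piece into which they cut it is an arc in a pair of pants. We call these pieces \emph{strands}. Isotoping each strand to a standard arc turns a taut arc into a concatenation
\begin{equation}\label{eq:word}
\bar s_m\,\mu_m\,\bar s_{m-1}\cdots\mu_1\,\bar s_0
\end{equation}
of standard arcs $\bar s_j$ and paths $\mu_j$ in cuffs.

\begin{lemma}\label{lem:taut}
Every triangulation of $\Sigma$ is isotopic to a taut one. The word \eqref{eq:word}, with the $\mu_j$ taken up to homotopy, depends only on the isotopy class of the taut arc. The cuffs cut each hexagon of a taut triangulation into a central hexagon and three possibly empty chains of rectangles, one leading to each angle.
\end{lemma}

\begin{proof}
Minimize the number of crossings with the cuffs. A piece that is not an arc would bound a bigon with a cuff, and an innermost bigon could be removed. This proves the first claim.

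The lifts of the cuffs cut the universal cover into a tree of pieces. A lift of a taut arc never backtracks in this tree, so the lines it crosses are determined by the two boundary lines that it joins. Two consecutive lines are joined by only one lift of a standard arc. This determines the $\bar s_j$ and then the $\mu_j$.

Finally, the cuffs meet a hexagon in disjoint segments. By tautness each segment joins two different sides, and so it cuts off one of the three angles.
\end{proof}

\section{The Landau-Ginzburg mirror}\label{sec:B}

\subsection{Generating objects and descent}
Call a nonempty proper subset $B\subset A$ a \emph{half} if it is the part of $A$ on one side of a line that misses $A$. Put $D_B=\sum_{\alpha\in B}D_\alpha$.

\begin{lemma}\label{lem:generators}
The sheaves $\Os_{D_B}\otimes L$, for $B$ a half and $L$ a line bundle on $Y$, generate $MF(Y,W)$ as a triangulated category.
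\end{lemma}

\begin{proof}
A coherent sheaf on $D$ has a finite filtration whose quotients are sheaves on the components $D_\alpha$. A coherent sheaf on the smooth toric surface $D_\alpha$ has a finite resolution by sums of line bundles. This is Hilbert's syzygy theorem \cite[Corollary 15.11]{Ei} for graded modules over the homogeneous coordinate ring \cite{Cox}. Every line bundle on $D_\alpha$ extends to $Y$, since the toric curves of $D_\alpha$ are cut out by the divisors $D_\beta$. Hence the sheaves $\Os_{D_\alpha}\otimes L$ generate.

Order $A$ by a generic linear function. Let $B$ be the set of predecessors of $\alpha$, and let $B'=B\cup\{\alpha\}$. There is an exact sequence
\[
0\to\Os_{D_\alpha}\otimes L\to\Os_{D_{B'}}\otimes L(D_B)\to\Os_{D_B}\otimes L(D_B)\to0 .
\]
Each of $B,B'$ is a half, or is $\emptyset$ or $A$. In the last two cases the corresponding sheaf is zero in $D^b_{sg}(D)$.
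\end{proof}

Let $\cM$, $\cM_v$, $\cM_e$ be the split closures of the categories of matrix factorizations of $W$ on $Y$, $U_v$, $U_e$. Matrix factorizations satisfy Zariski descent (\cite[Appendix A]{Pr}, \cite[Section 3.1]{PS}). This is stated there for Ind-completions, and it passes to compact objects because the cover is finite. An intersection of several charts $U_v$ that is not one of the $U_e$ contains no critical point of $W$, so its category is zero. Thus
\begin{equation}\label{eq:descent}
\cM\simeq\holim\Big(\prod_v\cM_v\rightrightarrows\prod_{e\text{ bounded}}\cM_e\Big).
\end{equation}
We use this in the following form.
\begin{itemize}
\item[(M1)] Objects $X_v\in\cM_v$, together with isomorphisms $X_v|_{U_e}\cong X_w|_{U_e}$ in the homotopy category for each bounded edge, glue to an object of $\cM$.
\item[(M2)] There is a long exact sequence, in which $\delta$ is the difference of restrictions,
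\[
\cdots\to\Hom(X,X')\to\bigoplus_v\Hom_{U_v}(X,X')\xrightarrow{\ \delta\ }\bigoplus_{e\text{ bounded}}\Hom_{U_e}(X,X')\to\cdots .
\]
\item[(M3)] A morphism that is invertible on every $U_v$ is invertible.
\end{itemize}
By (M2) and (M3), the object in (M1) is unique up to isomorphism.

\subsection{One pair of pants}
Fix $v=\alpha\beta\gamma$. The sheaf $\Os_{D_\alpha}|_{U_v}$ corresponds to the matrix factorization $T_\alpha$ with differential $d_\alpha$ below. For any ordering of the three labels we also define an odd map $u_{\alpha\beta}:T_\alpha\to T_\beta$:
\[
d_\alpha=\begin{pmatrix}0&x_\alpha\\ x_\beta x_\gamma&0\end{pmatrix},\qquad
u_{\alpha\beta}=\begin{pmatrix}0&1\\-x_\gamma&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:local}
We have
\[
\End(T_\alpha)=\bC[x_\beta,x_\gamma]/(x_\beta x_\gamma),\qquad
\Hom(T_\alpha,T_\beta)=\bC[x_\gamma]\,u_{\alpha\beta},\qquad
u_{\beta\alpha}u_{\alpha\beta}=-x_\gamma ,
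\]
and the triple $(u_{\alpha\beta},u_{\beta\gamma},u_{\gamma\alpha})$ is exact. Hence there is a fully faithful functor $\Phi_v:\cW(P_v)\to\cM_v$ sending each seam $s_\alpha$ to $T_\alpha$, and the angle from $s_\alpha$ to $s_\beta$ to a nonzero multiple of $u_{\alpha\beta}$.
\end{lemma}

\begin{proof}
A closed even endomorphism of $T_\alpha$ is a polynomial $p$, and is a boundary if and only if $p\in(x_\alpha,x_\beta x_\gamma)$. A closed odd map $T_\alpha\to T_\beta$ has the form $pu_{\alpha\beta}$, and is a boundary if and only if $p\in(x_\alpha,x_\beta)$. In the other parity, all closed maps are boundaries.

Let $m_0,m_1$ and $n_0,n_1$ be the bases of $T_\alpha$ and $T_\beta$. The cone of $u_{\alpha\beta}$ has differential
\[
m_1\mapsto x_\alpha m_0+n_0,\quad m_0\mapsto x_\gamma(x_\beta m_1-n_1),\quad n_1\mapsto x_\beta n_0,\quad n_0\mapsto x_\alpha x_\gamma n_1 .
\]
It is the direct sum of the contractible factorization $\langle m_1,\,x_\alpha m_0+n_0\rangle$ and of $\langle m_0,\,x_\beta m_1-n_1\rangle\cong T_\gamma[1]$. The induced odd maps $T_\beta\to T_\gamma\to T_\alpha$ have upper right entry $\pm1$, so they are $\pm u_{\beta\gamma}$ and $\pm u_{\gamma\alpha}$.

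The seams cut $P_v$ into two hexagons, which correspond to the two cyclic orders of the labels. The chords on $c_{\alpha\beta}$ correspond to the alternating products of $u_{\alpha\beta}$ and $u_{\beta\alpha}$. So Lemma \ref{lem:functor} applies.
\end{proof}

We next describe restriction to the sets $U_e$. For each edge $e=\alpha\beta$ choose one of the labels, say $\alpha$, and put $N_e=\Os_{D_\alpha}|_{U_e}$. Choose a vertex $v=\alpha\beta\gamma$ of $e$, orient $c_e$ as part of $\partial P_v$, and put $t_e=x_\gamma$. Localizing Lemma \ref{lem:local} gives $\End(N_e)=\bC[t_e^{\pm1}]$, in even degree. Choosing the other vertex would both reverse $c_e$ and invert $t_e$, so what follows is symmetric in the two sides of a cuff.

Fix a base point on each $c_e$, to be avoided by all arcs. Suppose an arc meets $c_e$ at $q$. Put $N_q=N_e$ if it points there in the same direction as the seams $s_\alpha$, and $N_q=N_e[1]$ otherwise. For a path $\lambda$ in $c_e$ from $q$ to $q'$ that passes the base point $k$ times, counted with sign, put
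\[
[\lambda]=t_e^k\in\Hom(N_q,N_{q'}).
\]
These elements form a basis indexed by the homotopy classes of paths from $q$ to $q'$, and concatenation corresponds to composition.

\begin{lemma}\label{lem:framing}
To every arc $s$ in $P_v$ one can assign an object $E_s\in\cM_v$ and, for each edge $e$ at $v$, an isomorphism
\begin{equation}\label{eq:framing}
E_s|_{U_e}\cong\bigoplus_{q\in s\cap c_e}N_q ,
\end{equation}
with the following property. For any finite family of disjoint arcs, possibly isotopic to one another, there are morphisms $f_\theta$, one for each chord $\theta$ and of the same parity, such that:
\begin{enumerate}
\item The $f_\theta$ for the chords from $s$ to $s'$, together with the identity if $s=s'$, form a basis of $\Hom(E_s,E_{s'})$.
\item Write the restrictions of $f_\theta$ to the three sets $U_e$ as matrices, using \eqref{eq:framing}. If $\theta$ is not thin, the only nonzero entry is a multiple of $[\theta]$. If $\theta$ is thin, then $f_\theta$ is invertible and there are exactly two nonzero entries, multiples of $[\theta]$ and $[\theta^+]$.
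\item The angles of any hexagon cut out by the family give an exact triple.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: standard arcs.} Put $E_s=\Phi_v(s)$ and $f_\theta=\Phi_v(\theta)$. Then (1) and (3) follow from (W2) and (W3). It remains to choose \eqref{eq:framing} and to check (2).

Let $e=\alpha\beta$ and $l=l_e$. The ends of standard arcs on $c_e$ are, in cyclic order, the end $q_\alpha$ of $s_\alpha$, one end of $l$, the end of $s_\beta$, and the other end of $l$. Let $\theta_1,\dots,\theta_4$ be the consecutive angles between them, starting at $q_\alpha$. The hexagon bounded by $l$ and the two sides of $s_\alpha$ gives an exact triple
\begin{equation}\label{eq:loop}
T_\alpha\xrightarrow{\ x_\beta\ }T_\alpha\xrightarrow{\ f_{\theta_1}\ }E_l\xrightarrow{\ f_{\theta_4}\ }T_\alpha .
\end{equation}
So $E_l$ vanishes on $U_{\alpha\gamma}$, where $x_\beta$ is invertible, and on $U_{\beta\gamma}$, where $T_\alpha=0$. By symmetry, the only standard arcs that survive on $U_e$ are $s_\alpha$, $s_\beta$ and $l$. The chords among these that do not lie on $c_e$ give powers of $x_\beta$ on $T_\alpha$ and of $x_\alpha$ on $T_\beta$, and these vanish on $U_e$.

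Now work on $U_e$, where $f_{\theta_2\theta_1}\doteq u_{\alpha\beta}$ and $f_{\theta_4\theta_3}\doteq u_{\beta\alpha}$ are invertible. The first map in \eqref{eq:loop} is zero and $f_{\theta_4}f_{\theta_3}$ is invertible. Hence $f_{\theta_1}$ and $f_{\theta_3}$ exhibit $E_l$ as a direct sum of shifts of $T_\alpha$ and $T_\beta$. Choose an isomorphism $N_{q_\alpha}\cong T_\alpha$. For $\theta=\theta_1,\ \theta_2\theta_1,\ \theta_3\theta_2\theta_1$, with endpoint $q$, map $N_q$ to the corresponding $E_s$ by the even morphism $f_\theta\circ[\theta]^{-1}$. These maps give \eqref{eq:framing}. We have
\[
f_{\theta_2}f_{\theta_3}=0,\qquad f_{\theta_4}f_{\theta_1}=0,\qquad f_{\theta_4\theta_3\theta_2\theta_1}\doteq x_\gamma=[\theta_4\theta_3\theta_2\theta_1].
\]
So each $f_{\theta_i}$ has a single nonzero entry, a multiple of $[\theta_i]$. Every chord on $c_e$ is a concatenation of the $\theta_i$, and (2) follows.

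\emph{Step 2: arbitrary arcs.} Isotope $s$ to a standard arc $\bar s$, and let $\lambda_q$ be the path traced by an end $q$. By (T1), its homotopy class is well defined. Put $E_s=E_{\bar s}$, and define \eqref{eq:framing} by composing the isomorphism for $\bar s$ with the maps $[\lambda_q]$.

A family of disjoint arcs can be isotoped simultaneously to parallel copies of standard arcs from one triangulation. A chord $\theta$ from $q$ to $q'$ then becomes the path $\bar\theta=\lambda_{q'}\theta\lambda_q^{-1}$. If $\theta$ is not thin, $\bar\theta$ is a chord between standard arcs, and we put $f_\theta=f_{\bar\theta}$. Every chord from $\bar s$ to $\bar s'$ arises from exactly one such chord from $s$ to $s'$. If $\theta$ is thin, then $\bar s=\bar s'$ up to orientation, and we let $f_\theta$ be the identity, shifted if necessary. Its two entries are $[\theta]$ and $[\theta^+]$. There is exactly one thin chord from $s$ to $s'$ when these arcs are distinct and isotopic up to orientation, and none otherwise. Finally, a hexagon of the family becomes a hexagon of the standard triangulation. So (1)--(3) follow from Step 1.
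\end{proof}

\subsection{Gluing objects and morphisms}
Let $a$ be a taut arc in $\Sigma$. On each $U_v$ take the direct sum of the $E_s$ over the strands $s$ of $a$ in $P_v$. For a bounded edge $e$, the objects on its two sides are both identified on $U_e$ with $\bigoplus_{q\in a\cap c_e}N_q$. By (M1) they glue to an object
\[
E_a\in\cM .
\]
In terms of \eqref{eq:word}, $E_a$ is glued from the $E_{\bar s_j}$ by the maps $[\mu_j]$. So by Lemma \ref{lem:taut} it depends only on the isotopy class of $a$. Reversing $a$ shifts $E_a$.

Fix a taut triangulation $\Delta$, and apply Lemma \ref{lem:framing} to its strands in each $P_v$.

\begin{lemma}\label{lem:cech}
Let $a,b\in\Delta$. The map $\delta$ in {\rm(M2)} for the pair $(E_a,E_b)$ is surjective. In particular, a morphism $E_a\to E_b$ is determined by its restrictions to the $U_v$. The space $\Hom(E_a,E_b)$ has a basis consisting of the identity, if $a=b$, and one element $F_\theta$ for each chord $\theta$ of $\Sigma$ from $a$ to $b$. If $\theta'\theta$ is defined, then $F_{\theta'}F_\theta\doteq F_{\theta'\theta}$.
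\end{lemma}

\begin{proof}
The source of $\delta$ has a basis consisting of the $f_\theta$, for the chords $\theta$ from $a$ to $b$ in all the $P_v$, and of the identities of the strands if $a=b$. The target has a basis consisting of the $[\lambda]$, for the homotopy classes of paths $\lambda$ from $a$ to $b$ in all the cuffs. By Lemma \ref{lem:framing}(2), $\delta$ is the direct sum of two maps.

The first occurs only if $a=b$, and sends identities of strands to constant paths. It is the coboundary map of a subdivided interval. So it is onto, and its kernel is spanned by the identity of $E_a$.

The second sends chords to nonconstant paths. The two pairs of pants adjacent to a cuff induce opposite orientations on it. Therefore \emph{each nonconstant class of paths in a cuff is a chord of exactly one of them}, and the chords that lie on cuffs index a basis of the target. For such a chord,
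\[
\delta f_\theta=k\,[\theta]+k'\,[\theta^+],\qquad k,k'\in\bC^*,
\]
where the second term is present only if $\theta$ is thin and $\theta^+$ lies on a cuff. In that case $\theta^+$ is a chord of the next pair of pants. The sequence $\theta,\theta^+,\theta^{++},\dots$ advances along $a$ by one strand at each step, so it stops. Thus $\delta$ is triangular on the span of the chords on cuffs, and maps this span isomorphically onto the target. It follows that $\delta$ is onto, and that the kernel of the second map has a basis
\begin{equation}\label{eq:F}
F_\theta=f_\theta+k_1f_{\theta^+}+k_2f_{\theta^{++}}+\cdots,\qquad k_i\in\bC^*,
\end{equation}
indexed by the remaining chords $\theta$, which are those on $\partial\Sigma$. By (M2), $\Hom(E_a,E_b)=\ker\delta$.

The sequence in \eqref{eq:F} cannot return to $\partial\Sigma$. Otherwise its rectangles would lift to a strip between two different lifts of arcs joining the same boundary lines, contrary to (T2). So the restrictions of $F_\theta$ to the $U_e$ with $e$ unbounded have a single nonzero entry, a multiple of $[\theta]$. Restriction to these sets is therefore injective on $\Hom(E_a,E_b)$, and the product formula can be checked there, where it is clear.
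\end{proof}

\subsection{Exact triangles}

\begin{lemma}\label{lem:exact}
If $\theta_1,\theta_2,\theta_3$ are the consecutive angles of a hexagon of $\Delta$, then the triple $(F_{\theta_1},F_{\theta_2},F_{\theta_3})$ is exact.
\end{lemma}

\begin{proof}
Write $F_i=F_{\theta_i}$, and cut the hexagon into pieces as in Lemma \ref{lem:taut}. The sum \eqref{eq:F} for $F_i$ has one term for each rectangle of the $i$th chain, and a last term for the $i$th angle of the central hexagon. Along each side of the hexagon, every strand borders exactly one piece. So on $U_v$ our triple is a direct sum over the pieces in $P_v$. A rectangle contributes an isomorphism and two zero maps, which is a distinguished triangle under any rescaling. The central hexagon contributes an exact triple, by Lemma \ref{lem:framing}(3). After shifting and rescaling, we therefore have a sequence
\begin{equation}\label{eq:triangle}
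X\xrightarrow{F_1}X'\xrightarrow{F_2}X''\xrightarrow{F_3}X[1]
\end{equation}
that is a distinguished triangle on every $U_v$. On each $U_e$, the matrix of $F_2$ has at most one nonzero entry in each row and column, and these entries are invertible. So on $U_e$ there is a morphism $r$ with $F_2rF_2=F_2$.

Complete $F_1$ to a distinguished triangle $X\to X'\xrightarrow{\iota}C\xrightarrow{\pi}X[1]$ in $\cM$. On each $U_v$ choose $g_v:C\to X''$ with
\begin{equation}\label{eq:g}
g_v\iota=F_2,\qquad F_3g_v=\pi .
\end{equation}
Any such $g_v$ is invertible. On $U_e=U_v\cap U_w$, the difference $\epsilon=g_v-g_w$ satisfies $\epsilon\iota=0$ and $F_3\epsilon=0$. So $\epsilon=\epsilon'\pi=F_2\epsilon''$ for some $\epsilon',\epsilon''$, and
\[
\epsilon=F_2r\epsilon=F_2\,h_e\,\pi,\qquad\text{where }h_e=r\epsilon'\in\Hom_{U_e}(X[1],X').
\]
By the surjectivity in Lemma \ref{lem:cech}, there are $h_v\in\Hom_{U_v}(X[1],X')$ with $h_e=h_v-h_w$ for every bounded edge. The maps $g_v-F_2h_v\pi$ still satisfy \eqref{eq:g}, and they agree on the $U_e$. By (M2) and (M3) they come from an isomorphism $g:C\to X''$. The equations $g\iota=F_2$ and $\pi g^{-1}=F_3$ hold on each $U_v$, hence globally by Lemma \ref{lem:cech}. So \eqref{eq:triangle} is distinguished.
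\end{proof}

\subsection{The equivalence}
Let $\cT\subset\cM$ be the strictly full triangulated subcategory generated by the $E_a$, $a\in\Delta$.

\begin{lemma}\label{lem:onto}
The category $\cT$ contains $MF(Y,W)$.
\end{lemma}

\begin{proof}
We first show that $\cT$ contains $E_b$ for every arc $b$. Every arc belongs to a triangulation, and any two triangulations are related by a sequence of flips \cite{Ha}. A flip replaces one diagonal of a quadrilateral by the other. The new arc bounds a hexagon together with two old arcs. Lemma \ref{lem:exact}, applied to a taut form of the new triangulation, shows that its object is a cone of a morphism between shifts of old ones. The claim follows by induction.

By Lemma \ref{lem:generators}, it now suffices to show that each $X=\Os_{D_B}\otimes L$ is of the form $E_b$. The line that defines $B$ crosses the polygon through distinct triangles $v_0,\dots,v_m$. On every other chart $X$ is zero or a line bundle on $D$, so it vanishes as a matrix factorization. In $v_j$ the line separates one label $\alpha$ from the other two, and $X|_{U_{v_j}}$ is $T_\alpha$ or $T_\alpha[1]$. Thus $X|_{U_{v_j}}\cong E_{\bar s_j}$, where $\bar s_j$ is the seam joining the circles of the two crossed segments, with one of its two orientations.

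On the edge between $v_{j-1}$ and $v_j$, these objects are glued by an even isomorphism $N_q\to N_{q'}$, where $q,q'$ are the ends of the two seams. Since $\End(N_e)$ is even, the orientations of the seams match. Since the units of $\bC[t_e^{\pm1}]$ are monomials, the isomorphism is a constant multiple of $[\mu_j]$ for some path $\mu_j$. We remove the constants by rescaling the identifications on $U_{v_1},\dots,U_{v_m}$ in turn. After reversing the numbering if necessary, the $\bar s_j$ and $\mu_j$ form a word \eqref{eq:word}. It visits each pair of pants at most once, so it is the word of an embedded taut arc $b$. Then $X\cong E_b$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a quasi-equivalence $\cW(H)\simeq MF(Y,W)$ that sends each arc $a\in\Delta$ to $E_a$. Hence
\[
D\cW(H)\simeq D^b_{sg}(W^{-1}(0)),
\]
and both categories are split-closed.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:exact} and \ref{lem:cech} are the two hypotheses of Lemma \ref{lem:functor}. So there is a fully faithful functor $\cW(H)\to\cM$ with essential image $\cT$. By Lemma \ref{lem:onto},
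\[
MF(Y,W)\subset\cT\subset\cM .
\]
This already proves the equivalence of the split closures. By Lemma \ref{lem:split} below, $MF(Y,W)=\cM$, so the three categories coincide.
\end{proof}

The pair-of-pants decomposition of $\cW(H)$, which is the first step in \cite{Lee,PS}, is now a consequence. We state it in a form that does not refer to a choice of Hamiltonians. A bar denotes split closure.

\begin{corollary}
There is a quasi-equivalence
\[
\cW(H)\simeq\holim\Big(\prod_v\cW(P_v)\rightrightarrows\prod_{e\text{ bounded}}\overline{\cW}(T^*c_e)\Big).
\]
Under it, an arc of $\Delta$ restricts to the sum of its strands, and a strand restricts to the sum of the cotangent fibers at its ends.
\end{corollary}

\begin{proof}
The category $\cM_v$ is generated by the three objects $T_\alpha$, by Lemmas \ref{lem:generators} and \ref{lem:split} for a single triangle. So $\Phi_v$ is a quasi-equivalence. The category $\cM_e$ is split-generated by $N_e$, whose endomorphism dg algebra is quasi-isomorphic to $\bC[t_e^{\pm1}]$. This is also the endomorphism algebra of a cotangent fiber, which generates $\cW(T^*c_e)$. Now use \eqref{eq:descent} and \eqref{eq:framing}.
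\end{proof}

\appendix
\section{Proof that the category of matrix factorizations is split-closed}\label{app}

\begin{lemma}\label{lem:split}
The category $MF(Y,W)$ is split-closed.
\end{lemma}

\begin{proof}
The category $D^b_{sg}(D)$ is split-closed if and only if $K_{-1}(D)=0$ \cite[Proposition B.1]{AAEKO}. We compute this group with the Mayer-Vietoris sequences for open covers \cite[Theorem 8.1]{TT} and for Milnor squares of rings \cite[Chapter III]{We}.

Let $R$ be a regular ring and $R'=R[y,z]/(yz)=R[y]\times_RR[z]$. The surjection $R[y]\to R$ splits, so $K_0(R')=K_0(R)$ and $K_{-1}(R')=0$. Taking $R=\bC[x^{\pm1}]$ gives $K_0(D\cap U_e)=\bZ$. The ring $\bC[x,y,z]/(xyz)$ is the fiber product of $\bC[x,y,z]/(yz)$ and $\bC[y,z]$ over $\bC[y,z]/(yz)$. The surjection from the first of these splits, so $K_{-1}(D\cap U_v)=0$.

Let $e,e'$ be two edges at $v$, with $U_e=\{x\neq0\}$ and $U_{e'}=\{y\neq0\}$. Then $D\cap U_e\cap U_{e'}=\Spec\bC[x^{\pm1},y^{\pm1}]$. Its group $K_1$ consists of the monomials $kx^iy^j$ with $k\in\bC^*$. Each of these is a product of units on $U_e$ and on $U_{e'}$. Hence $K_0(D\cap(U_e\cup U_{e'}))=\bZ$.

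The regular triangulation $\cP$ is shellable \cite[Lecture 8]{Zi}. That is, its triangles can be ordered $v_1,v_2,\dots$ so that each one after the first meets the union of its predecessors in one or two sides. Put $Z_j=D\cap(U_{v_1}\cup\dots\cup U_{v_j})$ and $V=Z_{j-1}\cap U_{v_j}$. By the above, $K_0(V)$ is generated by $[\Os_V]$. So the first map is onto in the exact sequence
\[
K_0(Z_{j-1})\oplus K_0(D\cap U_{v_j})\to K_0(V)\to K_{-1}(Z_j)\to K_{-1}(Z_{j-1})\oplus K_{-1}(D\cap U_{v_j}).
\]
By induction $K_{-1}(Z_j)=0$ for all $j$, and so $K_{-1}(D)=0$.
\end{proof}

\end{document}
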